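\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[A harmonic weight for the Dunkl Hardy space]{A harmonic weight and the characterizations of the Hardy space $H^1$ in the rational Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anker, Dziuba\'nski and Hejna proved that a Dunkl harmonic function $u$ on the upper half-space belongs to a conjugate system with bounded $L^1$ means if and only if its nontangential maximal function $u^*$ is integrable. We give a short proof, valid for every root system and every nonnegative multiplicity. Its main step is the Cauchy--Schwarz inequality, with a weight built from the Poisson integral of $\sqrt{u^*}$. It needs no atoms, tent spaces, good-$\lambda$ inequalities or heat kernel estimates. The same weight yields the characterizations of $H^1$ by Riesz transforms, the square function, the heat maximal function and atoms.
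\end{abstract}

\maketitle

\section{Introduction}

Stein and Weiss \cite{SW} defined Hardy spaces in several variables by means of systems of conjugate harmonic functions. They showed that a power less than one of the length of such a system is subharmonic, and this controls its nontangential maximal function. The converse, that the maximal function of one component controls the whole system, is due to Burkholder, Gundy and Silverstein \cite{BGS} in the half-plane and to Fefferman and Stein \cite{FS} in general. Atoms were introduced by Coifman \cite{Co}.

For Dunkl operators, the rank one and product cases were treated in \cite{LL,ABDH,Dz}, and arbitrary root systems by Anker, Dziuba\'nski and Hejna \cite{ADH}. Their proof of the converse has four stages: estimates of the heat and Poisson kernels and their derivatives, a comparison of maximal functions, an atomic decomposition, and a bound for Riesz transforms of atoms. The later work known to us extends the theory or reproves single implications, and draws on \cite{ADH} for the rest. Coifman--Weiss atoms are obtained in \cite{DH1,DH2}. Jiu and Li \cite{JL} describe the dual space by Carleson measures. Chen, Han, Han, Li and Wu \cite{CHHLW} pass from the maximal function to the area integral by a good-$\lambda$ inequality.

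Our aim is to replace these four stages by one computation. Let $V$ be a suitable multiple of the Poisson integral of $\sqrt{u^*}$, symmetrized under the reflection group. Then $|u|\le V^2$, and the $L^1$ means of $V^2$ are $O(\|u^*\|_1)$. Let $v$ be the Poisson integral of a test function bounded by $1$. If $\mathcal L$ denotes the Dunkl Laplacian of the half-space and $\Gamma$ its carr\'e du champ, then
\[
\mathcal L\bigl(u^2V^{-2}+8V^2\bigr)\ge\Gamma(u)V^{-2},\qquad
\mathcal L\bigl(v^2V^{2}+8V^2\bigr)\ge\Gamma(v)V^{2}.
\]
Green's formula and the Cauchy--Schwarz inequality give $\iint t\sqrt{\Gamma(u)\Gamma(v)}\lesssim\|u^*\|_1$. This bounds the conjugates of $u$ in $L^1$ by duality. For the direct implication, we replace the compactness argument of \cite{ADH} by a short matrix inequality, which also gives the best exponent of subharmonicity.

Several ideas are borrowed. The pairing with a bounded function is that of Fefferman's duality theorem \cite{FS}. Splitting it by a weight goes back to Garsia's martingale inequalities \cite{Ga} and underlies the factorization of tent spaces by Cohn and Verbitsky \cite{CV}. The second inequality above is a relative of Uchiyama's lemma (see \cite{Kn}). In the Dunkl setting, Bellman functions were used in \cite{He}, and an invariant Poisson integral serves as a cut-off in \cite{CHHLW}. Summing the system over the group before taking a power comes from \cite{Dz,ADH}. Our atomic decomposition, which is not needed for the main theorem, streamlines the method of Calder\'on \cite{Ca}, Wilson \cite{Wi}, and Song and Yan \cite{SY}.

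\section{Statement of the results}

Let $R\subset\mathbb R^N$ be a reduced root system with $|\alpha|^2=2$ for all $\alpha\in R$. Let $R^+$ be a positive subsystem, $G$ the group generated by the reflections $\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$, and $k\ge0$ a $G$-invariant function on $R$. Put
\[
dw(x)=\prod_{\alpha\in R^+}|\langle\alpha,x\rangle|^{2k(\alpha)}dx,\qquad
\mathbf N=N+2\sum_{\alpha\in R^+}k(\alpha).
\]
The measure $w$ is $G$-invariant and doubling, and $w(B(x,r))\gtrsim r^{\mathbf N}$. All $L^p$ norms and averages refer to $w$. We write $\mathcal O(B)$ for the $G$-orbit of a set $B$, and $d(x,y)=\min_{\sigma\in G}|x-\sigma y|$.

The Dunkl operators \cite{Du} are
\[
T_j=\partial_j+\sum_{\alpha\in R^+}k(\alpha)\alpha_jD_\alpha,\qquad
D_\alpha f(x)=\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle}.
\]
They commute and are skew-symmetric with respect to $w$. The Dunkl Laplacian $\Delta=\sum_{j=1}^NT_j^2$ commutes with $G$, and
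\begin{equation}\label{lap}
\Delta f=\Delta_{\rm eucl}f+2\sum_{\alpha\in R^+}k(\alpha)\frac{\partial_\alpha f-D_\alpha f}{\langle\alpha,x\rangle}.
\end{equation}
For $f\in C^2$, the quotients extend continuously to the walls $\alpha^\perp$. The heat and Poisson semigroups are $H_t=e^{t\Delta}$ and $P_t=e^{-t\sqrt{-\Delta}}$.

On $\mathbb R^{1+N}_+=\{(t,x):t>0\}$, set $T_0=\partial_0=\partial_t$ and $\mathcal L=\partial_t^2+\Delta$. The group acts on the variable $x$. A real $C^2$ function $u$ is called \emph{harmonic} if $\mathcal Lu=0$. For any function $u$ on the half-space, we write $u(t)=u(t,\cdot)$ and
\[
u^*(x)=\sup_{|x-y|<t}|u(t,y)|.
\]
The space $\mathcal H^1$ consists of the systems $\mathbf u=(u_0,\dots,u_N)$ of harmonic functions that satisfy the Cauchy--Riemann equations
\begin{equation}\label{CR}
T_iu_j=T_ju_i\quad(0\le i,j\le N),\qquad\sum_{j=0}^NT_ju_j=0,
\end{equation}
and for which $\|\mathbf u\|_{\mathcal H^1}=\sup_{t>0}\|\,|\mathbf u(t)|\,\|_1<\infty$. Here is the main theorem of \cite{ADH}.

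\begin{theorem}\label{main}
A harmonic function $u_0$ is the first component of a system $\mathbf u\in\mathcal H^1$ if and only if $u_0^*\in L^1$. In that case $\mathbf u$ is unique and
\[
\|\mathbf u\|_{\mathcal H^1}\sim\|u_0^*\|_1 .
\]
Moreover, $f=\lim_{t\to0}u_0(t)$ exists in $L^1$ and $u_0(t)=P_tf$.
\end{theorem}

These boundary values form the space $H^1_\Delta$, normed by $\|f\|_{H^1_\Delta}=\|\mathbf u\|_{\mathcal H^1}$. We also prove its four real variable characterizations from \cite{ADH}. We work with real $f\in L^1$; the complex case follows by taking real and imaginary parts.

\smallskip\noindent
\textbf{A. Maximal functions.} Set
\[
\mathcal M_Pf(x)=\sup_{|x-y|<t}|P_tf(y)|,\qquad \mathcal M_Hf(x)=\sup_{|x-y|<t}|H_{t^2}f(y)|.
\]

\noindent
\textbf{B. Square function.} Set
\[
Sf(x)=\Bigl(\iint_{|x-y|<t}|t\,\partial_tP_tf(y)|^2\,\frac{dw(y)\,dt}{t\,w(B(x,t))}\Bigr)^{1/2}.
\]

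\noindent
\textbf{C. Riesz transforms.} Let $\mathcal F$ be the Dunkl transform. Put $\omega_0=1$ and $\omega_j(\xi)=-i\xi_j/|\xi|$ for $1\le j\le N$. We say that $R_jf=f_j\in L^1$ if $\mathcal Ff_j=\omega_j\mathcal Ff$.

\smallskip\noindent
\textbf{D. Atoms.} Let $1<q\le\infty$ and let $M\ge1$ be an integer. A $(1,q,M)$-atom is a function $a=\Delta^Mb$, with $b$ in the $L^2$ domain of $\Delta^M$, such that for some ball $B$ of radius $r$,
\[
\operatorname{supp}\Delta^\ell b\subset\mathcal O(B),\qquad
\|(r^2\Delta)^\ell b\|_q\le r^{2M}w(B)^{1/q-1}\qquad(0\le\ell\le M).
\]
The norm $\|f\|_{H^1_{(1,q,M)}}$ is the infimum of $\sum|\lambda_i|$ over all expansions $f=\sum\lambda_ia_i$ in $L^1$ into such atoms.

\begin{theorem}\label{real}
For $f\in L^1$, if one of the quantities
\[
\|f\|_{H^1_\Delta},\quad\|\mathcal M_Pf\|_1,\quad\|\mathcal M_Hf\|_1,\quad\|Sf\|_1,\quad
\|f\|_1+\sum_{j=1}^N\|R_jf\|_1,\quad\|f\|_{H^1_{(1,q,M)}}
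\]
is finite, then all are finite, and they are equivalent.
\end{theorem}

Implicit constants depend only on $N$, $R$, $k$, and on $q$, $M$ where these occur. Section \ref{secweight} recalls the quoted facts and constructs the weight. The direct half of Theorem \ref{main} is proved in Sections \ref{secsub} and \ref{secharm}. The converse and the Riesz transform characterization are proved in Section \ref{secenergy}. Sections \ref{secsquare} and \ref{secatom} complete Theorem \ref{real}. No result of \cite{ADH} is used. Its sharp kernel estimates, which have an interest of their own, are not reproved here.

\section{Dunkl transform, Poisson kernel and the weight}\label{secweight}

\textbf{Dunkl transform.} We refer to \cite{dJ1,R1,R3} for this paragraph. The Dunkl kernel $e_\xi(x)=E(i\xi,x)$ satisfies
\[
T_je_\xi=i\xi_je_\xi,\qquad\overline{e_\xi}=e_{-\xi},\qquad e_{\sigma\xi}(\sigma x)=e_\xi(x),\qquad|\partial^\nu e_\xi|\le|\xi|^{|\nu|}.
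\]
The transform $\mathcal Ff(\xi)=c_k^{-1}\int f\,\overline{e_\xi}\,dw$, where $c_k=\int e^{-|x|^2/2}dw$, maps $L^1$ injectively into $C_0$. It preserves the Schwartz class and is unitary on $L^2$, with inverse $\mathcal F^{-1}g(x)=c_k^{-1}\int g(\xi)e_\xi(x)\,dw(\xi)$. The operator $\phi(\sqrt{-\Delta})$ has multiplier $\phi(|\xi|)$. In particular, $P_t$ commutes with $G$, and $P_tf(x)$ is smooth and harmonic for $f\in L^1$ or $f\in L^2$.

\smallskip
\textbf{Radial kernels.} Let $\Phi(x)=\tilde\Phi(|x|)$ be a Schwartz function. By R\"osler's formula \cite[Theorem 5.1]{R2}, the operator with multiplier $c_k\mathcal F\Phi$ has the symmetric kernel
\begin{equation}\label{rosler}
\Phi(x,y)=\int\tilde\Phi\bigl(A(x,y,z)\bigr)\,d\mu_x(z),\qquad A(x,y,z)^2=|x|^2-|z|^2+|y-z|^2 .
\end{equation}
Here $\mu_x$ is a probability measure on the convex hull of the orbit of $x$, and $\int\Phi(x,y)\,dw(y)=\int\Phi\,dw$. Since $|z|\le|x|$, the function $A$ is $1$-Lipschitz in $y$. Since $A^2$ is affine in $z$, we have $A\ge d(x,y)$.

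The heat kernel $h_t(x,y)$ is given by \eqref{rosler} with $\tilde h_t(s)=c_k^{-1}(2t)^{-\mathbf N/2}e^{-s^2/4t}$. By the subordination formula
\begin{equation}\label{subord}
P_t=\frac1{\sqrt\pi}\int_0^\infty e^{-1/(4s^2)}H_{s^2t^2}\,\frac{ds}{s^2},
\end{equation}
the Poisson kernel $p_t(x,y)$ is given by \eqref{rosler} with $\tilde p_t(s)=c\,t\,(t^2+s^2)^{-(\mathbf N+1)/2}$. Thus $p_t(x,y)$ is positive and symmetric, has integral one, and belongs to $C_0$ as a function of $y$. As $t\to0$, $P_tf\to f$ in $L^1$ if $f\in L^1$, and uniformly if $f\in C_0$ (see \cite{TX}).

Comparing integrands in \eqref{rosler} gives the Harnack inequalities
\begin{equation}\label{harnack}
\begin{gathered}
p_t(x,y')\le\Bigl(1+\frac{|y-y'|}t\Bigr)^{\mathbf N+1}p_t(x,y),\\
p_s(x,y)\le\max\Bigl\{\frac st,\Bigl(\frac ts\Bigr)^{\mathbf N}\Bigr\}p_t(x,y).
\end{gathered}
\end{equation}
They are inherited by Poisson integrals of nonnegative functions. In the same way $h_{t^2}(x,y)\lesssim p_t(x,y)$, and so $\mathcal M_Pf+\mathcal M_Hf\lesssim\sup_tP_t|f|$. The maximal operator of any symmetric Markov semigroup is bounded on $L^p$ for $p>1$ \cite[Chapter III]{St}. Therefore, as observed for $\mathcal M_P$ in \cite{JL},
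\begin{equation}\label{max}
\|\mathcal M_Pf\|_p+\|\mathcal M_Hf\|_p\le C_p\|f\|_p\qquad(1<p\le\infty).
\end{equation}

\textbf{The weight.} The following function is used in all but one of the implications.

\begin{lemma}\label{weight}
Let $m\ge0$ be a nonzero element of $L^1$. There is a positive $G$-invariant harmonic function $V$, the Poisson integral of a nonnegative $L^2$ function, such that
\[
\|V^*\|_2^2\lesssim\|m\|_1,\qquad V(t,x)\ge\avg_{B(x,t)}\sqrt m .
\]
In particular, $|F|\le V^2$ for every function $F$ on $\mathbb R^{1+N}_+$ with $F^*\le m$.
\end{lemma}

We call $V$ the \emph{weight of $m$}.

\begin{proof}
Take $V(t)=CP_tg$ with $g=\sum_{\sigma\in G}\sqrt{m\circ\sigma}$. The first estimate follows from \eqref{max}. For fixed $(t,x)$,
\[
P_tg(x)=\int K\sqrt m\,dw,\qquad K(y)=\sum_{\sigma\in G}p_t(x,\sigma y).
\]
Fix a nonzero radial $\Phi\in C_c^\infty(B(0,1))$ with $0\le\tilde\Phi\le\tilde p_1$, and let $\Phi_t=t^{-\mathbf N}\Phi(\cdot/t)$. By \eqref{rosler}, the kernel $\Phi_t(x,y)$ is at most $p_t(x,y)$ and vanishes for $d(x,y)\ge t$. Hence
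\[
\int_{B(x,t)}K\,dw\ge\int_{d(x,y)<t}p_t(x,y)\,dw(y)\ge\int\Phi\,dw>0.
\]
By \eqref{harnack}, all values of $K$ on $B(x,t)$ are comparable. So $K\gtrsim w(B(x,t))^{-1}$ on this ball, which gives the second estimate for a suitable $C$. Finally, if $F^*\le m$, then $|F(t,x)|\le m(y)$ for all $y\in B(x,t)$.
\end{proof}

\section{Conjugate harmonic functions and subharmonicity}\label{secsub}

Let $\nabla$ be the Euclidean gradient in $(t,x)$, and let
\[
\Gamma(u)=|\nabla u|^2+\sum_{\alpha\in R^+}k(\alpha)(D_\alpha u)^2 .
\]
If $u$ is harmonic, $F$ is arbitrary and $V$ is $G$-invariant, then \eqref{lap} gives
\begin{equation}\label{calc}
\begin{gathered}
\mathcal L(u^2)=2\Gamma(u),\qquad
\mathcal L(FV)=V\mathcal LF+F\mathcal LV+2\langle\nabla F,\nabla V\rangle,\\
\mathcal L(V^b)=bV^{b-1}\mathcal LV+b(b-1)V^{b-2}|\nabla V|^2\quad\text{where }V>0 .
\end{gathered}
\end{equation}

\begin{proposition}\label{sub}
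Let $\mathbf u$ be a system of harmonic functions satisfying \eqref{CR}, and let $U=\sum_{\sigma\in G}|\mathbf u\circ\sigma|^2$. If $\beta>0$ and $\beta\ge1-1/\mathbf N$, then $\mathcal L(U^{\beta/2})\ge0$ wherever $U>0$.
\end{proposition}

\begin{proof}
Let $J=(\partial_iu_j)_{0\le i,j\le N}$ and $\Gamma=\sum_j\Gamma(u_j)$. We first show that
\begin{equation}\label{kato}
|Je|^2\le\frac{\mathbf N}{\mathbf N+1}\,\Gamma\qquad\text{for every unit vector }e\in\mathbb R^{1+N}.
\end{equation}
Choose a unit column vector $a$ with $\langle a,Je\rangle=|Je|$, and put
\[
\Lambda=\langle a,e\rangle I+ae^{T}-ea^{T}.
\]
Then $\Lambda e=a$. Also $\|\Lambda\|\le1$, because $\Lambda$ is a rotation on the span of $a,e$ and equals $\langle a,e\rangle I$ on its orthogonal complement. By \eqref{CR}, the matrix
\[
(T_iu_j)=J+\sum_{\alpha\in R^+}k(\alpha)\,\alpha\,(D_\alpha\mathbf u)^T\qquad(\alpha_0=0)
\]
is symmetric and has trace zero. It is therefore orthogonal to $\Lambda$ for the Hilbert--Schmidt product. In an orthonormal basis $e,e_1,\dots,e_N$, this reads
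\[
|Je|=-\sum_{j=1}^N\langle\Lambda e_j,Je_j\rangle-\sum_{\alpha\in R^+}k(\alpha)\langle\alpha,\Lambda D_\alpha\mathbf u\rangle .
\]
Since $|\alpha|^2=2$, the Cauchy--Schwarz inequality gives
\[
|Je|^2\le\mathbf N\Bigl(\sum_{j=1}^N|Je_j|^2+\sum_{\alpha\in R^+}k(\alpha)|D_\alpha\mathbf u|^2\Bigr)=\mathbf N\bigl(\Gamma-|Je|^2\bigr),
\]
which is \eqref{kato}.

The function $F=|\mathbf u|^2$ has $\nabla F=2J\mathbf u$ and $\mathcal LF=2\Gamma\ge0$. Hence
\[
|\nabla F|^2\le\frac{2\mathbf N}{\mathbf N+1}\,F\,\mathcal LF .
\]
The same inequality holds for each $F\circ\sigma$ and, by Cauchy--Schwarz, for their sum $U$. As $U$ is $G$-invariant, \eqref{calc} gives
\[
\mathcal L(U^{\beta/2})=\tfrac\beta2\,U^{\beta/2-2}\Bigl(U\mathcal LU-\bigl(1-\tfrac\beta2\bigr)|\nabla U|^2\Bigr).
\]
This is nonnegative if $(2-\beta)\mathbf N\le\mathbf N+1$.
\end{proof}

\begin{remark}
The exponent is that of \cite{SW}, with $\mathbf N$ in place of $N$. In rank one the same threshold appears in \cite{LL}. The system $(t,x)\,(t^2+|x|^2)^{-(\mathbf N+1)/2}$ shows that it cannot be lowered.
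\end{remark}

\section{Harmonic functions with bounded $L^1$ means}\label{secharm}

Fix a radial $\chi\in C_c^\infty(\mathbb R^N)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put $\chi_r=\chi(\cdot/r)$, so that $|\nabla\chi_r|\lesssim r^{-1}$ and $|\Delta\chi_r|\lesssim r^{-2}$.

\begin{lemma}\label{rep}
Let $u$ be harmonic, with $\sup_t\|u(t)\|_1<\infty$. Then $u$ vanishes at infinity in each half-space $\{t\ge\varepsilon\}$, $\varepsilon>0$. If $u^*\in L^1$, then $u(t)=P_tf$ for some $f\in L^1$.
\end{lemma}

\begin{proof}
Let $h\in C^2$ with $h,\Delta h\in L^1$. By \eqref{calc}, $\Delta(\chi_re_{-\xi})=-|\xi|^2\chi_re_{-\xi}+O(1/r)$ uniformly in $x$. Integrating against $h$ and letting $r\to\infty$, we get $\mathcal F\Delta h=-|\xi|^2\mathcal Fh$.

For $\theta\in C_c^\infty(0,\infty)$, the function $v(t)=\int\theta(s)u(t+s)\,ds$ is harmonic. As an $L^1$-valued function of $t$, it is smooth and bounded. So $t\mapsto\mathcal F[v(t)](\xi)$ is a bounded solution of $y''=|\xi|^2y$, and therefore $v(t+s)=P_sv(t)$. Let $\theta$ run through an approximate identity at $0$. Then $v(t)\to u(t)$ locally uniformly and with bounded $L^1$ norms. Since $p_s(x,\cdot)\in C_0$, we obtain
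\[
u(t+s)=P_su(t)=\mathcal F^{-1}\bigl(e^{-s|\xi|}\mathcal F[u(t)]\bigr)\qquad(s,t>0).
\]
As $\mathcal F^{-1}$ maps $L^1$ boundedly into $C_0$, the map $t\mapsto u(t)$ is continuous into $C_0$ and tends to $0$ as $t\to\infty$. This proves the first assertion.

If $u^*\in L^1$, the bound $|u(t)|\le u^*$ provides a sequence $t_n\to0$ along which $u(t_n)$ converges weakly in $L^1$ to some $f$. Then $u(s)=\lim_nP_su(t_n)=P_sf$.
\end{proof}

\begin{proposition}\label{direct}
If $\mathbf u\in\mathcal H^1$, then $\|\,|\mathbf u|^*\|_1\lesssim\|\mathbf u\|_{\mathcal H^1}$.
\end{proposition}

\begin{proof}
Take $\beta=\mathbf N/(\mathbf N+1)\in[\frac12,1)$ and $U$ as in Proposition \ref{sub}. Fix $\varepsilon>0$ and let $g=U(\varepsilon)^{\beta/2}$. This function is $G$-invariant and lies in $C_0\cap L^{1/\beta}\subset L^2$. We claim that
\[
Z(t)=U(t+\varepsilon)^{\beta/2}-P_tg\le0 .
\]
The function $Z$ is $G$-invariant, continuous for $t\ge0$, and zero for $t=0$. By Lemma \ref{rep}, its upper limit at infinity is at most $0$. Suppose that $\sup Z=2\delta>0$. Then $Z+\delta e^{-t}$ attains its maximum at a point where $t>0$ and $Z>0$. There $U(t+\varepsilon)>0$, so $\mathcal L(Z+\delta e^{-t})>0$ by Proposition \ref{sub}.

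However, $\mathcal LF\le0$ at an interior maximum of a $G$-invariant function $F$. Indeed, in \eqref{lap} we have $D_\alpha F=0$, and at the maximum $\partial_\alpha F/\langle\alpha,x\rangle$ equals $0$ off the wall and $\frac12\partial_\alpha^2F\le0$ on it. This contradiction proves the claim.

Consequently $|\mathbf u(t+\varepsilon)|\le(P_tg)^{1/\beta}$, and \eqref{max} gives
\[
\int\sup_{|x-y|<t}|\mathbf u(t+\varepsilon,y)|\,dw(x)\lesssim\int g^{1/\beta}dw\le|G|\,\|\mathbf u\|_{\mathcal H^1}.
\]
Let $\varepsilon\to0$ and apply Fatou's lemma.
\end{proof}

\section{Weighted energy and Riesz transforms}\label{secenergy}

Below, $\iint$ denotes integration over $\mathbb R^{1+N}_+$ with respect to $dw\,dt$.

\begin{lemma}\label{energy}
Let $V$ be the weight of $m$, let $b=2$ or $b=-2$, and let $u$ be a harmonic function with $u^2V^b\le V^2$. Then
\[
\iint t\,\Gamma(u)\,V^b\lesssim\|m\|_1 .
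\]
\end{lemma}

\begin{proof}
By \eqref{calc},
\[
\mathcal L(u^2V^b)=2\Gamma(u)V^b+4b\,uV^{b-1}\langle\nabla u,\nabla V\rangle+b(b-1)u^2V^{b-2}|\nabla V|^2 .
\]
The last term is nonnegative. The middle term is at least
\[
-|\nabla u|^2V^b-16u^2V^{b-2}|\nabla V|^2\ge-\Gamma(u)V^b-16|\nabla V|^2 .
\]
Since $\mathcal L(V^2)=2|\nabla V|^2$, the function $F=u^2V^b+8V^2$ satisfies
\[
\mathcal LF\ge\Gamma(u)V^b\ge0,\qquad0\le F\le9V^2 .
\]
In particular, $\sup_t\|F(t)\|_1\lesssim\|m\|_1$. For nonnegative $\theta\in C_c^\infty(0,\infty)$, integration by parts gives
\[
\iint\theta\chi_r\,\mathcal LF=\iint(\theta''\chi_r+\theta\,\Delta\chi_r)F\lesssim\|m\|_1\int_0^\infty\bigl(|\theta''|+r^{-2}\theta\bigr)\,dt .
\]
Take $\theta(t)=t\,[\zeta(t/\varepsilon)-\zeta(\varepsilon t)]$ with $0<\varepsilon<1$, where $\zeta$ is smooth, nondecreasing, $0$ on $(0,1]$ and $1$ on $[2,\infty)$. By scaling, $\int|\theta''|\,dt$ is bounded independently of $\varepsilon$. Let $r\to\infty$, then $\varepsilon\to0$, and use Fatou's lemma.
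\end{proof}

\begin{proposition}\label{dual}
Let $f\in L^1$, $u(t)=P_tf$, and let $V$ be the weight of $m$. If
\[
I=\iint t\,|\partial_tu|^2\,V^{-2}<\infty,
\]
then $u$ is the first component of a system $\mathbf u\in\mathcal H^1$ with $\|\mathbf u\|_{\mathcal H^1}^2\lesssim I\,\|m\|_1$.
\end{proposition}

\begin{proof}
Define
\begin{equation}\label{conj}
u_j(t)=\mathcal F^{-1}\bigl(\omega_je^{-t|\xi|}\mathcal Ff\bigr)\qquad(0\le j\le N).
\end{equation}
These functions are real, smooth and harmonic, and $u_0=u$. They satisfy \eqref{CR}, because $T_j$ multiplies $e^{-t|\xi|}e_\xi(x)$ by $-|\xi|\omega_j$ and $\sum_{j=0}^N\omega_j^2=0$.

Let $\varphi\in C_c^\infty$ be real with $|\varphi|\le1$, and put $v(t)=P_t\varphi$. By Plancherel's theorem,
\[
\int\partial_tu\;T_jv\,dw=\pm\int|\xi|^2e^{-2t|\xi|}\,\omega_j\,\mathcal Ff\;\overline{\mathcal F\varphi}\,dw(\xi),
\]
with a sign that depends only on $j$. Since $4\int_\varepsilon^\infty(t-\varepsilon)\lambda^2e^{-2t\lambda}dt=e^{-2\varepsilon\lambda}$ for $\lambda>0$, it follows that
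\[
\int u_j(2\varepsilon)\,\varphi\,dw=\pm4\int_\varepsilon^\infty(t-\varepsilon)\int\partial_tu\;T_jv\,dw\,dt .
\]
Now $|T_jv|^2\lesssim\Gamma(v)$ and $|v|\le1$. The Cauchy--Schwarz inequality and Lemma \ref{energy} with $b=2$ give
\[
\Bigl|\int u_j(2\varepsilon)\,\varphi\,dw\Bigr|^2\lesssim I\iint t\,\Gamma(v)V^2\lesssim I\,\|m\|_1 .
\]
Take the supremum over $\varphi$ and $\varepsilon>0$.
\end{proof}

\textbf{Proof of Theorem \ref{main}.} Assume that $u_0^*\in L^1$ and $u_0\ne0$. By Lemma \ref{rep}, $u_0(t)=P_tf$ with $f\in L^1$, and hence $u_0(t)\to f$ in $L^1$. Let $V$ be the weight of $u_0^*$. Then $|u_0|\le V^2$, so Lemma \ref{energy} with $b=-2$ gives
\begin{equation}\label{Ibound}
\iint t\,|\partial_tu_0|^2V^{-2}\lesssim\|u_0^*\|_1 .
\end{equation}
Proposition \ref{dual} provides a system with $\|\mathbf u\|_{\mathcal H^1}\lesssim\|u_0^*\|_1$. The opposite implication and estimate are contained in Proposition \ref{direct}.

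For uniqueness, let $\mathbf u\in\mathcal H^1$. By Proposition \ref{direct} and Lemma \ref{rep}, $u_j(t)=P_tf_j$ with $f_j\in L^1$. The equation $\partial_tu_j=T_ju_0$ forces $\mathcal Ff_j=\omega_j\mathcal Ff_0$, so $u_0$ determines $\mathbf u$. \qed

\smallskip
\textbf{Riesz transforms.} Theorem \ref{main} shows that $\|f\|_{H^1_\Delta}\sim\|\mathcal M_Pf\|_1$. The last paragraph of its proof shows that, for $f\in H^1_\Delta$, we have $R_jf=f_j\in L^1$, and $\|f_j\|_1\le\|f\|_{H^1_\Delta}$ for $0\le j\le N$. Conversely, suppose that $f$ and all $R_jf$ are integrable. Then the system \eqref{conj} equals $(P_tf,P_tR_1f,\dots,P_tR_Nf)$, and its norm is at most $\|f\|_1+\sum_j\|R_jf\|_1$.

\section{Square function and heat maximal function}\label{secsquare}

Throughout this section, $0\ne f\in L^1$ and $u(t)=P_tf$.

\begin{proposition}
$\|Sf\|_1\sim\|f\|_{H^1_\Delta}$.
\end{proposition}

\begin{proof}
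By Fubini's theorem and doubling, every $h\ge0$ satisfies
\begin{equation}\label{fubini}
\int(Sf)^2h\,dw\sim\iint t\,|\partial_tu(t,y)|^2\avg_{B(y,t)}h .
\end{equation}

Let $f\in H^1_\Delta$ and let $V$ be the weight of $u^*$. On $B(y,t)$ we have $V^*\ge V(t,y)$. So \eqref{fubini} and \eqref{Ibound} give $\int(Sf/V^*)^2dw\lesssim\|u^*\|_1$, and
\[
\|Sf\|_1\le\|Sf/V^*\|_2\,\|V^*\|_2\lesssim\|u^*\|_1 .
\]

Conversely, let $m\ge Sf$ be positive and integrable, and let $V$ be its weight. By Jensen's inequality,
\[
V(t,y)^{-2}\le\Bigl(\avg_{B(y,t)}\sqrt m\Bigr)^{-2}\le\avg_{B(y,t)}\frac1m .
\]
By \eqref{fubini}, the integral $I$ of Proposition \ref{dual} satisfies $I\lesssim\int(Sf)^2m^{-1}dw\le\|m\|_1$. Hence $\|f\|_{H^1_\Delta}\lesssim\|m\|_1$. Take the infimum over $m$.
\end{proof}

\begin{proposition}\label{heat}
$\|\mathcal M_Pf\|_1\lesssim\|\mathcal M_Hf\|_1$.
\end{proposition}

\begin{proof}
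Assume that $\mathcal M_Hf\in L^1$ and let $V$ be its weight. For $|x-y|<t$ and $s>0$, Lemma \ref{weight} and \eqref{harnack} give
\[
|H_{s^2t^2}f(y)|\le V(st,y)^2\le\max\{1,s^{-2\mathbf N}\}\,V^*(x)^2 .
\]
Inserting this in \eqref{subord}, we get $\mathcal M_Pf\lesssim(V^*)^2$.
\end{proof}

\section{Atomic decompositions}\label{secatom}

Together with Proposition \ref{heat}, the two propositions of this section complete the proof of Theorem \ref{real}.

\begin{proposition}
$\|\mathcal M_Hf\|_1\lesssim\|f\|_{H^1_{(1,q,M)}}$.
\end{proposition}

\begin{proof}
It suffices to treat an atom $a=\Delta^Mb$ associated with a ball $B$ of radius $r$. The integral of $\mathcal M_Ha$ over $\mathcal O(2B)$ is $O(1)$, by H\"older's inequality and \eqref{max}.

Put $b'=\Delta^{M-1}b$. Then $\|b'\|_1\lesssim r^2$ and $H_sa=\partial_sH_sb'$. Let $x\notin\mathcal O(2B)$, $y\in\mathcal O(B)$ and $|x-x'|<t$. In \eqref{rosler} we have
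\[
t+A(y,x',z)\ge A(y,x,z)\ge r .
\]
Moreover $|\partial_s\tilde h_s(A)|\lesssim(t+A)^{-\mathbf N-2}$ at $s=t^2$. Thus, at $s=t^2$,
\[
|\partial_sh_s(y,x')|\lesssim\int A(y,x,z)^{-\mathbf N-2}d\mu_y(z)\lesssim r^{-2}p_r(y,x).
\]
So $\mathcal M_Ha\lesssim r^{-2}P_r|b'|$ outside $\mathcal O(2B)$, and the integral of the right side is $O(1)$.
\end{proof}

For the converse we quote one more classical fact. Let $\mathcal P$ be the space of Fourier transforms of functions in $C_c^\infty(-\frac12,\frac12)$. It is stable under differentiation and under multiplication by polynomials. It also contains $\phi(s)/s$ whenever $\phi\in\mathcal P$ and $\phi(0)=0$. The Paley--Wiener theorem (see \cite{dJ2}; on radial functions $\mathcal F$ is a Hankel transform) says that, for even $\phi\in\mathcal P$, the function $\phi(|\xi|)$ is the Dunkl transform of a radial function in $C_c^\infty(B(0,\frac12))$. By \eqref{rosler}, the kernel of $\phi_t=\phi(t\sqrt{-\Delta})$ is then $O(p_t(x,y))$ and vanishes for $d(x,y)\ge t/2$. Hence
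\begin{equation}\label{local}
|\phi_th(x)|\le C_\phi\sup_{d(x,y)<t/2}|h(y)| .
\end{equation}

\begin{proposition}
$\|f\|_{H^1_{(1,q,M)}}\lesssim\|\mathcal M_Pf\|_1$.
\end{proposition}

\begin{proof}
A $(1,\infty,M)$-atom divided by $|G|$ is a $(1,q,M)$-atom, so we may take $q=\infty$. Let $u(t)=P_tf$ with $0\ne u^*\in L^1$, and let $V$ be the weight of $u^*$.

\smallskip
\textbf{Step 1. Reproducing formula.} Multiply a real even element of $\mathcal P$ that does not vanish at $0$ by a suitable odd polynomial. This gives an odd $\kappa\in\mathcal P$ with $\kappa(s)=\sinh s+O(s^{2M+1})$ near $0$. Then
\[
\kappa=s\,\theta,\qquad\psi:=s(\kappa-\kappa'')=(-s^2)^M\zeta,
\]
with even $\theta,\zeta\in\mathcal P$. The function $\eta=(\kappa+\kappa')e^{-s}$ satisfies
\[
\eta(0)=1,\qquad-s\eta'=\psi e^{-s},\qquad\eta=2\kappa'e^{-s}-(\kappa e^{-s})' .
\]
So $W(t)=\eta(t\sqrt{-\Delta})f$ satisfies
\[
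-t\,\partial_tW=\psi_tu(t),\qquad W=2(\kappa')_tu(t)-\partial_t\bigl[t\,\theta_tu(t)\bigr].
\]
Recall that $|u|\le V^2$ and that $V$ is $G$-invariant. By \eqref{local} and \eqref{harnack}, the first identity bounds the oscillation of $W(\cdot,x)$ on $[t,2t]$ by $CV(t,x)^2$. The second identity bounds its mean over $[t,2t]$ in the same way. Therefore
\begin{equation}\label{tele}
|W|\lesssim V^2,\qquad\int_{t_1}^{t_2}\psi_tu(t)\,\frac{dt}t=W(t_1)-W(t_2).
\end{equation}
By dominated convergence on the transform side, $W(\varepsilon)-W(1/\varepsilon)\to f$ as $\varepsilon\to0$, when tested against Schwartz functions.

\smallskip
\textbf{Step 2. Partition of the half-space.} Call a function $\rho$ \emph{admissible} if $|\rho(x)-\rho(y)|\le d(x,y)$ for all $x,y$. Maxima and minima of admissible functions are admissible.

The sets $\Omega_j=\{(V^*)^2>2^j\}$, $j\in\mathbb Z$, are open and $G$-invariant, and $\sum_j2^jw(\Omega_j)\lesssim\|u^*\|_1$. The functions $\rho_j=\operatorname{dist}(\cdot,\Omega_j^c)$ are admissible and decrease in $j$. Since $\rho_j^{\mathbf N}\lesssim w(\Omega_j)$, they are bounded and tend to $0$ as $j\to+\infty$. Since $V^*\ge V(1,\cdot)>0$, they tend pointwise to $\infty$ as $j\to-\infty$. Comparing $x$ with a nearest point of $\Omega_{j+1}^c$ by \eqref{harnack}, we get
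\begin{equation}\label{good}
V(t,x)^2\lesssim2^j\qquad\text{if }t\ge\tfrac23\rho_{j+1}(x).
\end{equation}

Fix $j$ and apply Vitali's lemma to the balls $B(y,\rho_j(y))$, $y\in\Omega_j$. It gives disjoint balls $B(x_n,r_n)\subset\Omega_j$, $n=1,2,\dots$, such that every $y\in\Omega_j$ satisfies $\rho_j(y)+|y-x_n|\le5r_n$ for some $n$. Define admissible functions by
\[
\rho_{j,0}=\rho_{j+1},\qquad\rho_{j,n}=\max\bigl\{\rho_{j,n-1},\,\min\{\rho_j,\;5r_n-d(\cdot,x_n)\}\bigr\}.
\]
At each point they increase with $n$ and eventually equal $\rho_j$. So the sets
\[
E_{j,n}=\{(t,y):\rho_{j,n-1}(y)<t\le\rho_{j,n}(y)\}
\]
partition $\mathbb R^{1+N}_+$. On $E_{j,n}$ we have $t+d(y,x_n)\le5r_n$ and, by \eqref{good}, $|u|\lesssim2^j$. The balls $B_{j,n}=B(x_n,6r_n)$ satisfy
\begin{equation}\label{sum}
\sum_{j,n}2^jw(B_{j,n})\lesssim\|u^*\|_1 .
\end{equation}

\textbf{Step 3. Size of the pieces.} Let $u_{j,n}=\mathbf 1_{E_{j,n}}u$ and, for $0<\varepsilon<1$,
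\[
b^\varepsilon_{j,n}=\int_\varepsilon^{1/\varepsilon}t^{2M}\zeta_tu_{j,n}(t)\,\frac{dt}t .
\]
This function is in the domain of $\Delta^M$. We claim that, uniformly in $\varepsilon$,
\begin{equation}\label{size}
|\Delta^\ell b^\varepsilon_{j,n}|\lesssim2^jr_n^{2M-2\ell}\,\mathbf 1_{\mathcal O(B(x_n,5r_n))}\qquad(0\le\ell\le M).
\end{equation}
We have $t^{2\ell}\Delta^\ell\zeta_t=((-s^2)^\ell\zeta)_t$. So \eqref{local} gives the support in all cases, and gives the bound for $\ell<M$ because $t\le5r_n$ on $E_{j,n}$.

For $\ell=M$,
\[
\Delta^Mb^\varepsilon_{j,n}(x)=\int_\varepsilon^{1/\varepsilon}\psi_tu_{j,n}(t)(x)\,\frac{dt}t,\qquad|\psi_tu_{j,n}(t)|\lesssim2^j .
\]
Put $\rho=\rho_{j,n-1}(x)$ and $\rho'=\rho_{j,n}(x)$. Only points $y$ with $d(x,y)<t/2$ contribute, and at such points an admissible function differs from its value at $x$ by less than $t/2$. Hence
\[
\psi_tu_{j,n}(t)(x)=\begin{cases}0&\text{if }t\le\frac23\rho\text{ or }t\ge2\rho',\\
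\psi_tu(t)(x)&\text{if }2\rho\le t\le\frac23\rho'.\end{cases}
\]
The second range contributes $O(2^j)$, by \eqref{tele} and \eqref{good}. The remaining values of $t$ lie in $(\frac23\rho,2\rho)\cup(\frac23\rho',2\rho')$, a set whose $dt/t$ measure is at most $2\log3$. This proves \eqref{size}.

\smallskip
\textbf{Step 4. Passage to the limit.} Since $u$ is bounded for $t\ge\varepsilon$, dominated convergence and \eqref{tele} give
\[
\sum_{j,n}\Delta^Mb^\varepsilon_{j,n}=W(\varepsilon)-W(1/\varepsilon).
\]
Choose a sequence $\varepsilon\to0$ along which all the functions $\Delta^\ell b^\varepsilon_{j,n}$ converge weakly in $L^2$. Since $\Delta^\ell$ is closed, the limits have the form $\Delta^\ell b_{j,n}$, and they satisfy \eqref{size}. Test the last identity against a Schwartz function. By \eqref{sum} and \eqref{size} we may pass to the limit term by term. We obtain $f=\sum_{j,n}\Delta^Mb_{j,n}$, with absolute convergence in $L^1$. Each term is $C2^jw(B_{j,n})$ times a $(1,\infty,M)$-atom associated with $B_{j,n}$, so \eqref{sum} finishes the proof.
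\end{proof}

\end{document}
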